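\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\mn}{\medskip\noindent}

\title{A Symmetric Form of Friedgut's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for every increasing property $\cF$ on a finite set, every $p\le 1/2$ and every $w\ge 2$, there is an increasing property $\cG$ that has all the symmetries of $\cF$, has no minimal member of size more than $w$, and satisfies
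\[\mu_p(\cF\triangle\cG)=O\left(\frac{p\,\frac{d}{dp}\mu_p(\cF)}{\sqrt{\log w}}\right).\]
This extends Friedgut's theorem on coarse thresholds of graph properties to every permutation group, with an explicit bound that does not depend on the group.
\end{abstract}

\maketitle

\section{Introduction}\label{sec.intro}

Let $X$ be a finite set. A family $\cF\sub 2^X$ is an \textit{increasing property} if it is closed under taking supersets. For $p\in[0,1]$, we write $\mu_p$ for the law of the random subset of $X$ that includes each element independently with probability $p$. Let $\ell(\cF)$ be the largest size of a minimal member of $\cF$ (with $\ell(\emptyset)=0$), and let $\Aut(\cF)$ be the group of permutations of $X$ that preserve $\cF$.

The steepness of the threshold of $\cF$ at $p$ is measured by
\[I_p(\cF):=p\,\frac{d}{dp}\mu_p(\cF).\]
A sequence of properties has a \textit{coarse threshold} if this quantity stays bounded at some densities where the measure is bounded away from $0$ and $1$. By the Margulis--Russo formula, $I_p(\cF)$ is the expected number of elements whose removal takes the random set out of $\cF$. Such an element lies in every minimal member contained in the random set, so $I_p(\cF)\le\ell(\cF)$. Thus properties with small minimal members have coarse thresholds. Our main theorem is an approximate converse in which no symmetry is lost.

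\begin{theorem}\label{thm:main}
There is a universal constant $K$ with the following property. For every finite set $X$, increasing $\cF\sub 2^X$, $p\in(0,1/2]$ and $w\ge 2$, there is an increasing $\cG\sub 2^X$ such that
\begin{equation}\label{admissible}
\Aut(\cG)\supseteq\Aut(\cF),\qquad \ell(\cG)\le w,
\end{equation}
and
\[\mu_p(\cF\triangle\cG)\le \frac{K\,I_p(\cF)}{\sqrt{\log w}}.\]
\end{theorem}

\noindent In words, a property with $I_p(\cF)\le C$ is $\varepsilon$-close to the property of containing a \textit{copy} of one of a list of sets of size $\exp(O(1+C^2/\varepsilon^2))$. Here a copy is an image under $\Aut(\cF)$. Dividing by $p$ and integrating gives a criterion for sharp thresholds.

\begin{corollary}\label{cor:width}
Let $0<p_1<p_2\le 1/2$. Suppose that $\mu_p(\cF\triangle\cG)\ge\varepsilon$ for all $p\in[p_1,p_2]$ and all increasing $\cG$ satisfying \eqref{admissible}. Then $\ln(p_2/p_1)\le K/(\varepsilon\sqrt{\log w})$.
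\end{corollary}

The general theory of thresholds asks where a threshold lies and how sharp it is. The first question is answered, up to a factor $O(\log\ell(\cF))$, by the theorem of Park and Pham \cite{PP}, which was conjectured by Kahn and Kalai \cite{KK}. The basic result on the second is due to Friedgut \cite{Friedgut2}: an increasing graph property with bounded $I_p$ is close to an increasing \textit{graph property} whose minimal graphs have bounded size. His proof makes heavy use of the action of the symmetric group on the edges of $K_n$. Without assuming any symmetry, Bourgain \cite{Bourgain} found a small set whose presence raises the probability of $\cF$, and Keevash, Lifshitz, Long and Minzer \cite{KLLM} sharpened his bounds. Hatami \cite{Hatami} approximated $\cF$ by a ``pseudo-junta,'' which need not be increasing.

Friedgut \cite[Conjecture 1.5]{Friedgut2} conjectured that his theorem remains true when symmetry is removed from both the hypothesis and the conclusion. This was recently proved by Liu and Meng \cite{LM}, and Filmus and Minzer \cite{FM} then obtained the optimal bound. These two papers are the work closest to ours.

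\begin{theorem}[\cite{LM,FM}]\label{thm:LM}
If $\cF$ is increasing, $p\in(0,1/2]$ and $I_p(\cF)\le C$ with $C\ge1$, then for each $\varepsilon\in(0,1)$ there is an increasing $\cG$ with $\ell(\cG)\le 2^{O(C/\varepsilon)}$ and $\mu_p(\cF\triangle\cG)\le\varepsilon$.
\end{theorem}

\noindent The conclusion of Theorem \ref{thm:LM} says nothing about the symmetries of $\cG$. For a graph property it supplies a family of small \textit{labelled} graphs, and so it does not recover Friedgut's theorem. Theorem \ref{thm:main} contains both Friedgut's theorem and his conjecture. It gives an explicit bound for graph properties, and the same bound for properties of $r$-uniform hypergraphs, even when $r$ grows with the number of vertices. It applies equally to properties of subsets of $\mathbb F_q^n$ that are invariant under $\mathrm{GL}_n(\mathbb F_q)$, and to affine-invariant properties of subsets of $\mathbb Z/N\mathbb Z$.

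One cannot pass from Theorem \ref{thm:LM} to Theorem \ref{thm:main} by combining the images of $\cG$ in any of the obvious ways. Fix a large constant $t$ and a set $T\sub X$ of size about $t/p$, and let $p|X|\to\infty$.
\begin{itemize}
\item The property $\{v:|v\cap T|\ge 10t\}$ is close to $\emptyset$, but the union of its images under all permutations of $X$ has measure $1-o(1)$.
\item The property $\{v:v\cap T\neq\emptyset\}$ is close to $2^X$, but the majority vote of its images has minimal members of size about $p|X|/t$. Their intersection has still larger ones.
\end{itemize}
The second example shows the real difficulty. An approximating property may rely on witnesses that are almost always present, but are located differently for different images.

Our remedy is to split each witness into a \textit{core} and a \textit{fringe}. The core is looked up in the given set, and the fringe in an independent random set. Since the splitting is fixed in advance, this operation is increasing. We show that it almost always agrees with a second operation, which is not increasing but preserves $\mu_p$ exactly. Averaging over the independent set then removes the fringes, and the cores that remain are drawn from a family that is canonically attached to $\cF$.

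We should be clear about the limits of the result. It concerns the sharpness of thresholds, and leaves open the larger question of when the logarithm in \cite{PP} is needed. Also, we do not know whether $\sqrt{\log w}$ can be replaced by $\log w$, which would match Theorem \ref{thm:LM}. The standard example of hitting each of $2w$ disjoint blocks shows that nothing better than $\log w$ is possible.

\mn\textbf{Reformulation.} We will deduce Theorem \ref{thm:main} from the more precise Theorem \ref{thm:core}, which is proved in Section \ref{sec.proof}.

A \textit{hypergraph} $\cH$ is a family of subsets of $X$, called \textit{edges}, and it is \textit{$k$-bounded} if no edge has more than $k$ elements. For $v\sub X$ and $r>0$, put
\[J_\cH(v):=\bigcup\{H\in\cH:H\sub v\},\qquad c_r(\cH):=\sum_{H\in\cH}r^{|H|}.\]
A function $\varphi$ on $2^X$ is \textit{$\cH$-local} if $\varphi(v)=\varphi(J_\cH(v))$ for all $v$. From now on $\cF$ and $p\in(0,1/2]$ are fixed, $f$ is the indicator function of $\cF$, $I=I_p(\cF)$, and $x$ is a random set with law $\mu_p$. ``Invariant'' means invariant under $\Aut(\cF)$.

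\begin{theorem}\label{thm:core}
For every integer $d\ge1$ there are an invariant $6d$-bounded hypergraph $\cH$ and an invariant, increasing, $\cH$-local function $\varphi:2^X\to[0,1]$ such that
\[c_p(\cH)\le 2^{1210d^2}I\qquad\mbox{and}\qquad \E|\varphi(x)-f(x)|\le 7I/d.\]
\end{theorem}

\begin{proof}[Derivation of Theorem \ref{thm:main} from Theorem \ref{thm:core}]
Let $d=\lfloor\sqrt{(\log w)/1213}\rfloor$. If $d=0$, take $\cG$ to be whichever of $\emptyset$ and $2^X$ is closer to $\cF$. By \eqref{influence} below, the error is at most $2\mu_p(\cF)(1-\mu_p(\cF))\le 2I$, which suffices.

Suppose $d\ge1$, and take $\cH$ and $\varphi$ from Theorem \ref{thm:core}. The property $\cG'=\{v:\varphi(v)\ge1/2\}$ is increasing and invariant, and $\mu_p(\cF\triangle\cG')\le14I/d$. Let $\cG$ consist of the sets that contain a member of $\cG'$ of size at most $w$. Then $\cG\sub\cG'$, and $\cG$ satisfies \eqref{adm2}:
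\begin{equation}\label{adm2}
\cG \mbox{ is increasing and invariant, and } \ell(\cG)\le w.
\end{equation}
If $x\in\cG'$ then $J_\cH(x)\in\cG'$, so $x\in\cG'\sm\cG$ forces $|J_\cH(x)|>w$. As $w\ge2^{1213d^2}\ge 6d^2\,2^{1210d^2}$, Markov's inequality gives
\[\mu_p(\cG'\sm\cG)\le 6d\,c_p(\cH)/w\le I/d.\]
Hence $\mu_p(\cF\triangle\cG)\le15I/d$, and $d\ge\sqrt{\log w}/70$.
\end{proof}

\noindent\textbf{Notations and Conventions.} We use $\log$ for the logarithm to base $2$, and write $v\cup e$ and $v\sm e$ for $v\cup\{e\}$ and $v\sm\{e\}$. The constants have been chosen for convenience.

For $g:2^X\to\mathbb R$, let $D_eg(v)=g(v\cup e)-g(v\sm e)$, and let $D_S$ be the composition of the $D_e$ with $e\in S$. Unless we say otherwise, expectations, norms and Fourier coefficients $\hat g(S)$ are taken with respect to $\mu_p$. With $\theta=p(1-p)$, we have (see \cite[Chapter 8]{OD})
\begin{equation}\label{fourier}
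\hat g(S)=\theta^{|S|/2}\,\E D_Sg,\qquad \|D_Sg\|_2^2=\theta^{-|S|}\sum_{E\supseteq S}\hat g(E)^2.
\end{equation}
Since $f$ is increasing, each $D_ef$ takes values in $\{0,1\}$. The Margulis--Russo formula and \eqref{fourier} give
\begin{equation}\label{influence}
I=p\sum_{e\in X}\E D_ef\ \ge\ \sum_S|S|\hat f(S)^2\ \ge\ \mu_p(\cF)(1-\mu_p(\cF)).
\end{equation}

\section{Proof of Theorem \ref{thm:core}}\label{sec.proof}

We begin with an outline. In Section \ref{subsec.hyp} we use the large Fourier coefficients of $f$ to define an invariant hypergraph $\cA$. We show that $f(x)$ rarely changes when $x$ is resampled away from the edges of $\cA$ that are present. This gives a random function that is close to $f$ and depends on few elements, but is not increasing. In Section \ref{subsec.sort} we make it increasing by sorting along each coordinate. The result, $g$, is $\cB$-local for a \textit{random} hypergraph $\cB$.

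These two steps are in effect another proof of Theorem \ref{thm:LM}, and we claim no novelty for that. We include them because we need the explicit description of $\cB$. The new step is in Section \ref{subsec.sym}. There we enlarge $\cA$ to an invariant hypergraph $\cH$, and use cores and fringes to turn $g$ into an increasing $\cH$-local function. Such functions, unlike those with small minimal members, can be averaged over the group.

Throughout, we fix $d\ge1$ and set
\[k=5d+1,\qquad \tau=2^{-71d},\qquad \eta=2^{-169d}.\]
Note that $k\le6d$.

\subsection{Constructing a hypergraph}\label{subsec.hyp}
Let
\[\cA:=\{A\sub X:\ 1\le|A|\le k,\ |\E D_Af|>\tau\}.\]
This hypergraph is invariant. By \eqref{fourier}, \eqref{influence} and $p\le 1/2$,
\begin{equation}\label{costA}
c_p(\cA)\le\tau^{-2}\,2^k\sum_{A\neq\emptyset}\hat f(A)^2\le 2^{148d}I.
\end{equation}

Our one external tool is the global hypercontractive inequality \cite[Theorem 1.3]{KLLM}. It says that for $p\le 1/2$ and any $g:2^X\to\mathbb R$,
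\begin{equation}\label{hyper}
\|\mathrm T_{1/5}\,g\|_4^4\le\Big(\max_{S\sub X}\|D_Sg\|_2^2\Big)\|g\|_2^2,
\end{equation}
where $\mathrm T_\rho$ multiplies the Fourier coefficient at $S$ by $\rho^{|S|}$. We need the following consequence, which is a variant of the level inequalities in \cite{KLLM}.

\begin{lemma}\label{lem:level}
Suppose $\psi:2^X\to\{0,1\}$ satisfies $\E\psi(x\cup U)\le2^{|U|}\tau$ for all $U$ with $|U|\le5d$. Then
\[\sum_S(3/4)^{|S|}\hat\psi(S)^2\le2\cdot4^{-d}\,\E\psi.\]
\end{lemma}

\begin{proof}
Let $m=5d$. For $U\sub S$, the set $x$ avoids $S\sm U$ with probability at least $2^{-|S\sm U|}$. So for $|S|\le m$, Cauchy--Schwarz gives
\[\|D_S\psi\|_2^2\le2^{|S|}\sum_{U\sub S}\E\psi((x\sm S)\cup U)\le2^{|S|}\sum_{U\sub S}2^{|S\sm U|}\,\E\psi(x\cup U)\le8^m\tau.\]
Let $P$ be the part of the Fourier expansion of $\psi$ of degree at most $m$, and let $g=\mathrm T_5P$. By \eqref{fourier}, $\|D_Sg\|_2^2\le25^m8^m\tau$ for every $S$, and $\|g\|_2^2\le25^m\|P\|_2^2$. Thus \eqref{hyper} yields $\|P\|_4^4\le2^{13m}\tau\|P\|_2^2$.

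By H\"older's inequality, $\|P\|_2^2=\E[P\psi]\le\|P\|_4(\E\psi)^{3/4}$. Combining the last two bounds,
\[\|P\|_2^2\le(2^{13m}\tau)^{1/3}\,\E\psi=4^{-d}\,\E\psi.\]
The sets with $|S|>m$ contribute at most $(3/4)^{5d}\,\E\psi\le4^{-d}\,\E\psi$.
\end{proof}

The next lemma plays the role of Hatami's theorem \cite{Hatami}. Reducing to the uniform measure by conditioning on two copies of $x$ is a form of Bourgain's randomization argument \cite{Bourgain}, and the degree split is that of \cite{Friedgut1}.

\begin{lemma}\label{lem:resample}
Let $y$ be an independent copy of $x$. Let $Q$ be a set that is determined by $x\cup y$ and contains $J_\cA(x\cup y)$, and put
\[z=(x\cap Q)\cup(y\sm Q).\]
Then $z$ has law $\mu_p$, and $\pr(f(z)\neq f(x))\le3I/d$.
\end{lemma}

\begin{proof}
Condition on $M=x\cap y$ and $N=x\triangle y$, which determine $Q$. Then $x=M\cup\sigma$ with $\sigma$ a uniformly random subset of $N$, while $z=M\cup(\sigma\triangle(N\sm Q))$. So $x$ and $z$ have the same law.

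Let $a_S$ ($S\sub N$) be the Fourier coefficients of $\sigma\mapsto f(M\cup\sigma)$ with respect to the \textit{uniform} measure on $2^N$. Then
\begin{equation}\label{split}
\pr(f(z)\ne f(x)\mid M,N)=4\sum_{|S\sm Q|\text{ odd}}a_S^2\le\frac4d\sum_S|S|a_S^2+\sum_{e\in N\sm Q}\ \sum_{\substack{S\ni e\\|S|\le d}}4a_S^2.
\end{equation}
For $e\in N$, the function $\sigma\mapsto D_ef(M\cup\sigma)$ on $2^{N\sm e}$ has Fourier coefficients $\pm2a_{T\cup e}$. Hence $4\sum_S|S|a_S^2=\sum_{e\in N}\E[D_ef(x)\mid M,N]$. The event $\{e\in N\}$ has probability at most $2p$ and is independent of $D_ef(x)$. So the first term on the right of \eqref{split} has expectation at most $2I/d$.

For the second term, define $\psi_e:2^{X\sm e}\to\{0,1\}$ by
\[\psi_e(v)=\begin{cases}0&\mbox{if $T\cup e\in\cA$ for some $T\sub v$,}\\ D_ef(v)&\mbox{otherwise.}\end{cases}\]
We check that $\psi_e$ satisfies the hypothesis of Lemma \ref{lem:level} on the ground set $X\sm e$. Let $U\sub X\sm e$ with $|U|\le5d$. If $T\cup e\in\cA$ for some $T\sub U$, then $\psi_e$ vanishes on all supersets of $U$. Otherwise, by the definition of $\cA$,
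\[\E\psi_e((x\sm e)\cup U)\le\E D_ef(x\cup U)=\sum_{T\sub U}(1-p)^{|T|}\,\E D_{T\cup e}f\le2^{|U|}\tau.\]

Now let $b_e=\sum_T2^{-|T|}a_{e,T}^2$, where the $a_{e,T}$ are the uniform Fourier coefficients of $\sigma\mapsto\psi_e((M\sm e)\cup\sigma)$ on $2^{N\sm e}$. If $e\in N\sm Q$, then no edge of $\cA$ inside $M\cup N$ contains $e$, so $\psi_e$ and $D_ef$ agree on this cube. The second term on the right of \eqref{split} is therefore at most $2^{d-1}\sum_{e\in N}b_e$.

The variable $b_e$ is independent of $\{e\in N\}$. Moreover
\[b_e=\E[\psi_e(x\sm e)\,\psi_e(x^*\sm e)\mid M,N],\]
where $x^*$ copies each coordinate from $x$ with probability $3/4$ and from $y$ otherwise, independently. Without the conditioning, $x^*$ is a $(3/4)$-correlated copy of $x$. So Lemma \ref{lem:level} gives
\[\E b_e=\sum_T(3/4)^{|T|}\hat\psi_e(T)^2\le2\cdot4^{-d}\,\E D_ef.\]
The second term in \eqref{split} thus has expectation at most
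\[2^{d-1}\cdot2p\cdot2\cdot4^{-d}\sum_e\E D_ef=2^{1-d}I\le I/d.\qedhere\]
\end{proof}

\subsection{Sorting}\label{subsec.sort}
Let $y$ and $y'$ have laws $\mu_p$ and $\mu_{p/(1-p)}$, with $x,y,y'$ independent. Put $Y=y\cup y'$. This set includes each element independently with probability at most $3p$. Define the random hypergraph
\[\cB:=\{B\neq\emptyset:\ B\sub A\mbox{ and }A\sm B\sub Y\mbox{ for some }A\in\cA\}.\]
For every $v\sub X$,
\begin{equation}\label{JB}
J_\cB(v)=v\cap J_\cA(v\cup Y).
\end{equation}
Indeed, if $A\in\cA$ meets $v$ and lies in $v\cup Y$, then $A\cap v\in\cB$. Conversely, if $B\sub v$ is an edge of $\cB$ arising from $A$, then $A\sub v\cup Y$.

The operators in the next proof are the classical monotone rearrangements, as used for instance in \cite{BKKKL,GGLRS}.

\begin{lemma}\label{lem:sort}
There is a random function $g:2^X\to\{0,1\}$, determined by $(y,y')$, that is always increasing and $\cB$-local, and satisfies $\pr(g(x)\ne f(x))\le3I/d$.
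\end{lemma}

\begin{proof}
Start with
\[h_0(v)=f\big((v\cap J_\cA(v\cup y))\cup(y\sm J_\cA(v\cup y))\big).\]
By Lemma \ref{lem:resample}, $\E|h_0(x)-f(x)|\le3I/d$. For $e\in X$ and a function $h$ on $2^X$, let
\[R_eh(v)=\begin{cases}\max\{h(v\cup e),h(v\sm e)\}&\mbox{if }e\in v,\\ \min\{h(v\cup e),h(v\sm e)\}&\mbox{if }e\in y'\sm v,\\ h(v)&\mbox{otherwise.}\end{cases}\]
List $X$ as $e_1,\dots,e_n$, and set $h_i=R_{e_i}h_{i-1}$ and $g=h_n$. The function $R_eh$ is increasing in the coordinate $e$, and also in every other coordinate in which $h$ is. Hence $g$ is increasing.

We next show that the error does not grow. Let $e=e_i$, and condition on $y$, $x\sm e$ and $y'\sm e$. This fixes the values $\alpha_0=h_{i-1}(x\sm e)$ and $\alpha_1=h_{i-1}(x\cup e)$, as well as $\beta_0=f(x\sm e)\le\beta_1=f(x\cup e)$. The three cases in the definition of $R_e$ have probabilities $p$, $p$ and $1-2p$. So the conditional expectation of $|h_i(x)-f(x)|$ is
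\[p\,|\max\{\alpha_0,\alpha_1\}-\beta_1|+p\,|\min\{\alpha_0,\alpha_1\}-\beta_0|+(1-2p)|\alpha_0-\beta_0|.\]
Since $\beta_0\le\beta_1$, this is at most $p|\alpha_1-\beta_1|+(1-p)|\alpha_0-\beta_0|$, which is the conditional expectation of $|h_{i-1}(x)-f(x)|$. Therefore $\E|g(x)-f(x)|\le3I/d$.

Finally, fix $U\supseteq Y$ and let $J=J_\cA(U)$. We claim that for every $i$,
\begin{equation}\label{junta}
h_i(v)=h_i(v\cap J)\quad\mbox{for all }v\sub U.
\end{equation}
Every edge of $\cA$ inside $v\cup y$ lies in $J$, and hence in $(v\cap J)\cup y$. So $J_\cA(v\cup y)=J_\cA((v\cap J)\cup y)\sub J$, which gives \eqref{junta} for $i=0$. For the inductive step, let $e=e_i$.
\begin{itemize}
\item If $e\notin U$, then $e\notin v\cup y'$, so $h_i=h_{i-1}$ on $2^U$.
\item If $e\in U\sm J$, then $h_{i-1}(v\cup e)=h_{i-1}(v\sm e)$ by induction, so again $h_i=h_{i-1}$ on $2^U$.
\item If $e\in J$, then the same case in the definition of $R_e$ applies to $v$ and to $v\cap J$, and by induction it is applied to the same values.
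\end{itemize}
This proves \eqref{junta}. Taking $U=v\cup Y$ and using \eqref{JB}, we get $g(v)=g(J_\cB(v))$.
\end{proof}

\subsection{Symmetrization}\label{subsec.sym}
We first add to $\cA$ the sets that have an appreciable chance of extending to an edge. Related enlargements appear in \cite{Friedgut2,Hatami}. Here the process has to be repeated on the added edges, but the same threshold $\eta$ can be used at each level.

Define $\cH_k,\cH_{k-1},\dots,\cH_1$ in this order, writing $\cH_{>j}$ for $\bigcup_{i>j}\cH_i$. The family $\cH_j$ consists of the $j$-element sets $V$ such that
\[V\in\cA\qquad\mbox{or}\qquad\sum_{H\in\cH_{>j},\,H\supseteq V}(2p)^{|H\sm V|}>\eta.\]
Let $\cH=\bigcup_j\cH_j$. This hypergraph is invariant and $k$-bounded, and it contains $\cA$. By construction,
\begin{equation}\label{light}
\sum_{H\in\cH,\,H\supseteq V}(2p)^{|H\sm V|}\le\eta\qquad\mbox{for every nonempty }V\notin\cH.
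\end{equation}
Each edge has at most $2^k$ subsets, so $c_{2p}(\cH_j\sm\cA)\le2^k\eta^{-1}c_{2p}(\cH_{>j})$. By induction and \eqref{costA},
\begin{equation}\label{costH}
c_p(\cH)\le c_{2p}(\cH)\le(1+2^k\eta^{-1})^k\,c_{2p}(\cA)\le2^{176d\cdot6d}\cdot2^{6d}\cdot2^{148d}I\le2^{1210d^2}I.
\end{equation}

For $B\sub X$, define the \textit{core} and the \textit{fringe} of $B$ to be
\[B^\sharp:=J_\cH(B)\qquad\mbox{and}\qquad B^\flat:=B\sm B^\sharp.\]
These depend only on $B$ and $\cH$. Let $x'$ have law $\mu_p$ and be independent of $(x,y,y')$. For $v\sub X$, put
\[Z(v):=\bigcup\{B\in\cB:\ B^\sharp\sub v\mbox{ and }B^\flat\sub x'\}.\]
The map $Z$ is increasing in $v$. Each core is a union of edges of $\cH$, so $B^\sharp\sub v$ holds if and only if $B^\sharp\sub J_\cH(v)$. Hence
\begin{equation}\label{Zlocal}
Z(v)=Z(J_\cH(v))\qquad\mbox{for all }v.
\end{equation}

The main point of the proof is that, as far as $\cB$ can tell, $Z(x)$ is the resampling of $x$ from Lemma \ref{lem:resample}.

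\begin{lemma}\label{lem:key}
Let $Q=J_\cH(x\cup x')$ and $z=(x\cap Q)\cup(x'\sm Q)$. Then
\[\pr\big(Z(x)\neq J_\cB(z)\big)\le I/d.\]
\end{lemma}

\begin{proof}
Let $\cE$ be the event that $B\cap Q=B^\sharp$ for every $B\in\cB$ with $B\sub x\cup x'$. We first show that $\cE$ implies $Z(x)=J_\cB(z)$. It is enough to check that, on $\cE$, each $B\in\cB$ satisfies
\[B\sub z\quad\Longleftrightarrow\quad B^\sharp\sub x\mbox{ and }B^\flat\sub x'.\]
Both sides fail if $B\not\sub x\cup x'$. If $B\sub x\cup x'$, then $z$ agrees with $x$ on $B\cap Q=B^\sharp$ and with $x'$ on $B\sm Q=B^\flat$, as required.

Now suppose that $\cE$ fails because of $B$. The inclusion $B^\sharp\sub Q$ is automatic, so some $H\in\cH$ with $H\sub x\cup x'$ meets $B^\flat$. The set $V=B\cap H$ is then nonempty. It is not an edge of $\cH$, since otherwise it would lie in $B^\sharp$. As $\cB$ is independent of $(x,x')$, the union bound and \eqref{light} give
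\begin{align*}
1-\pr(\cE)&\le\sum_B\pr(B\in\cB)\sum_{\substack{\emptyset\ne V\sub B\\V\notin\cH}}\ \sum_{\substack{H\in\cH\\H\cap B=V}}(2p)^{|B|+|H\sm V|}\\
&\le2^k\eta\sum_B\pr(B\in\cB)(2p)^{|B|}\\
&\le2^k\eta\sum_{A\in\cA}\sum_{B\sub A}(3p)^{|A\sm B|}(2p)^{|B|}\ \le\ 10^k\eta\,c_p(\cA).
\end{align*}
Since $10^k\le2^{20d}$, by \eqref{costA} this is at most $2^{-d}I\le I/d$.
\end{proof}

We can now finish the proof. With $g$ from Lemma \ref{lem:sort}, let
\[\varphi_0(v)=\E\,g(Z(v)),\]
where the expectation is over $(y,y',x')$. The function $\varphi_0$ is increasing because $g$ and $Z$ are, and it is $\cH$-local by \eqref{Zlocal}.

Let $z$ be as in Lemma \ref{lem:key}. We compare $g(Z(x))$ with $f(x)$ in three steps.
\begin{enumerate}[(i)]
\item Since $g$ is $\cB$-local, Lemma \ref{lem:key} gives $\pr(g(Z(x))\ne g(z))\le I/d$.
\item The set $z$ is a function of $(x,x')$, so it is independent of $g$. It has law $\mu_p$ by Lemma \ref{lem:resample}. Thus Lemma \ref{lem:sort} gives $\pr(g(z)\ne f(z))\le3I/d$.
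\item Since $\cH\supseteq\cA$, we have $Q\supseteq J_\cA(x\cup x')$. Thus Lemma \ref{lem:resample} gives $\pr(f(z)\ne f(x))\le3I/d$.
\end{enumerate}
Together these show that $\E|\varphi_0(x)-f(x)|\le7I/d$.

Finally, set
\[\varphi(v)=\frac1{|\Aut(\cF)|}\sum_{\gamma\in\Aut(\cF)}\varphi_0(\gamma v).\]
This function is invariant and increasing. It is $\cH$-local, because the invariance of $\cH$ gives $J_\cH(\gamma v)=\gamma J_\cH(v)$. As $f$ and $\mu_p$ are invariant, $\E|\varphi(x)-f(x)|\le7I/d$. In view of \eqref{costH}, Theorem \ref{thm:core} is proved. \qed

\begin{remark}
All the bounds above are exponential in $d$ except \eqref{costH}, where a factor $2^{O(d)}$ is lost at each of $k$ levels. This is the only source of the square root in Theorem \ref{thm:main}. Replacing $\cH$ by an invariant hypergraph of cost $2^{O(d)}I$ would give the optimal bound.
\end{remark}

\begin{thebibliography}{99}

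\bibitem{Bourgain} J. Bourgain, On sharp thresholds of monotone properties, appendix to \cite{Friedgut2}.

\bibitem{BKKKL} J. Bourgain, J. Kahn, G. Kalai, Y. Katznelson and N. Linial, The influence of variables in product spaces, \textit{Israel J. Math.} \textbf{77} (1992), 55--64.

\bibitem{FM} Y. Filmus and D. Minzer, On the proof of Friedgut's DNF conjecture, arXiv:2611.40054.

\bibitem{Friedgut1} E. Friedgut, Boolean functions with low average sensitivity depend on few coordinates, \textit{Combinatorica} \textbf{18} (1998), 27--35.

\bibitem{Friedgut2} E. Friedgut, Sharp thresholds of graph properties, and the $k$-SAT problem, \textit{J. Amer. Math. Soc.} \textbf{12} (1999), 1017--1054.

\bibitem{GGLRS} O. Goldreich, S. Goldwasser, E. Lehman, D. Ron and A. Samorodnitsky, Testing monotonicity, \textit{Combinatorica} \textbf{20} (2000), 301--337.

\bibitem{Hatami} H. Hatami, A structure theorem for Boolean functions with small total influences, \textit{Ann. of Math.} \textbf{176} (2012), 509--533.

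\bibitem{KK} J. Kahn and G. Kalai, Thresholds and expectation thresholds, \textit{Combin. Probab. Comput.} \textbf{16} (2007), 495--502.

\bibitem{KLLM} P. Keevash, N. Lifshitz, E. Long and D. Minzer, Hypercontractivity for global functions and sharp thresholds, \textit{J. Amer. Math. Soc.} \textbf{37} (2024), 245--279. Theorem numbers refer to arXiv:1906.05568.

\bibitem{LM} C. Liu and B. Meng, Bounded relative boundary implies narrow DNF approximation, arXiv:2609.00240.

\bibitem{OD} R. O'Donnell, \textit{Analysis of Boolean Functions}, Cambridge University Press, 2014.

\bibitem{PP} J. Park and H. T. Pham, A proof of the Kahn--Kalai conjecture, \textit{J. Amer. Math. Soc.} \textbf{37} (2024), 235--243.

\end{thebibliography}

\end{document}
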